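\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TRR}{TRR}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

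\title[On the dihedral fixed points]{On the components of the dihedral fixed points of real topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every ring with anti-involution and every $r\geq 1$, we give generators and relations for the components of the $D_r$-fixed points of real topological Hochschild homology, and for the components of the geometric fixed points of its $C_r$-fixed points. We identify these groups in terms of hermitian forms over truncated polynomial algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring with an anti-involution $\alpha$, which we also write $a\mapsto\bar a$. Its real topological Hochschild homology $\THR(R,\alpha)$ is an $O(2)$-spectrum. Let $G=\Gal(\mathbb C/\mathbb R)$, and let $D_r=C_r\rtimes G\subset O(2)$ be the dihedral group of order $2r$. For commutative $R$, Hesselholt and Madsen \cite{HM} identified $\pi_0\THH(R)^{C_r}$ with the ring of Witt vectors $\mathbb W_{\langle r\rangle}(R)$, where $\langle r\rangle$ is the set of divisors of $r$. H{\o}genhaven \cite{Ho} raised the corresponding problem for $\pi_0\THR(R,\alpha)^{D_r}$. As a first step she computed the components of the geometric fixed points for $r=1$:
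\begin{equation}\label{Hog}
\pi_0\big(\THR(R,\alpha)^{gG}\big)\cong R^\alpha/N(R)\otimes_R R^\alpha/N(R),\qquad N(a)=a+\bar a .
\end{equation}

Several cases have been settled since. Dotto, Moi, Patchkoria and Reeh \cite{DMPR} lifted \eqref{Hog} to an equivalence of spectra and solved the problem for $r=1$. Dotto, Moi and Patchkoria \cite{DMP1} solved it for commutative rings when $r$ is a power of an odd prime. They point out that at the prime $2$ their description has the drawback of requiring a choice of free resolution. In \cite{DMP2} they express the geometric fixed points of $\THR^{C_{2^n}}$ as an iterated pullback of spectra, and they compute $\pi_0\THR^{D_{2^n}}$ for perfect fields of characteristic $2$. Dotto \cite{Do} evaluated the pullback for all fields. Angelini-Knoll, Gerhardt and Hill \cite{AGH} identified the components in general with a relative box product of norms of Mackey functors, and they evaluated it for $R=\Z$ and $r$ odd.

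In this paper we give an explicit presentation for all $r$ and all $(R,\alpha)$. Section 1 reviews the dihedral bar construction, Section 2 introduces a group of symbols, and Section 3 proves the following theorem. We call a truncated polynomial in $t$ \emph{small} if its constant term is zero.

\begin{bigthm}\label{A}
Let $R$ be a ring with an anti-involution $\alpha$, let $r\geq1$, and let $A=R[t]/(t^{r+1})$ with $\bar t=t$. The group $\pi_0\THR(R,\alpha)^{D_r}$ is naturally isomorphic to the abelian group with generators
\[
\{x,y\}\quad(x,y\in A^\alpha,\ x\text{ or }y\text{ small}),\qquad h(u)\quad(u\in 1+tA),
\]
and the following relations, where $x,y,z\in A^\alpha$ and $a,b\in A$:
\begin{align}
\{x,y\}&=\{y,x\},\tag{R1}\\
\{x,y+z\}&=\{x,y\}+\{(1-xy)^{-1}x,\,z\},\tag{R2}\\
\{\bar axa,\,y\}&=\{x,\,ay\bar a\},\tag{R3}\\
\{a+\bar a-ay\bar a,\,y\}&=h(1-ay),\tag{R4}
\end{align}
\begin{gather}
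h(uv)=h(u)+h(v),\qquad h(\bar u)=h(u),\qquad h(1-ab)=h(1-ba),\tag{R5}\\
\{xt^i,yt^{j}\}=0=h(1-at^{i+j})\quad\text{for constant $x,y,a$ and }0<i+j\notin\langle r\rangle.\tag{R6}
\end{gather}
In \textup{(R2)}, either $x$ or both $y$ and $z$ are small. In \textup{(R3)}, \textup{(R4)} and the last part of \textup{(R5)}, at least one of the variables is small.

The group $\pi_0\big((\THR(R,\alpha)^{C_r})^{gG}\big)$ is obtained by setting every $h(u)$ equal to zero.
\end{bigthm}

For $r=1$ the last statement is \eqref{Hog}. The symbol $\{x,yt\}$ corresponds to $x\otimes y$, and (R2), (R3), (R4) say that it is additive, balanced and zero on norms. We prove the theorem more generally for connective ring spectra with anti-involution, and with $\langle r\rangle$ replaced by any finite set $S$ that is closed under taking divisors. The role of $\THR^{C_r}$ is then played by a $G$-spectrum $\TRR^S$; see Definition \ref{TRR} and Theorem \ref{main}.

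Section 4 identifies these groups with classical invariants. Let $W$ denote the Witt group of nonsingular hermitian forms, and let $V$ denote Karoubi's group of projective modules equipped with two such forms.

\begin{bigthm}\label{B}
Let $R$ be a ring with an anti-involution $\alpha$, let $n\geq2$ be even, and put $S=\{1,\dots,n\}$ and $A=R[t]/(t^{n+1})$. There are natural isomorphisms
\begin{align*}
\pi_0\big(\TRR^S(R,\alpha)^{G}\big)&\cong\ker\big(V(A)\to V(R)\big),\\
\pi_0\big(\TRR^S(R,\alpha)^{gG}\big)&\cong\ker\big(W(A)\to W(R)\big).
\end{align*}
The second takes $\{x,y\}$ to the class of the form $\left(\begin{smallmatrix}-x&1\\1&-y\end{smallmatrix}\right)$. For $r\leq n$, the two groups in Theorem \ref{A} are the quotients of these kernels by the elements in \textup{(R6)}.
\end{bigthm}

We mention some consequences. For commutative $R$ and $\alpha=\id$, the ring structure is given by one formula; see Remark \ref{product}. For every $r$ we obtain
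\[
\pi_0\THR(\Z,\id)^{D_r}\cong\bigoplus_{k\mid r}\Z\ \oplus\bigoplus_{k\mid r,\ k\text{ even}}\Z/2;
\]
see Example \ref{integers}. It follows that the relative Witt group in Theorem \ref{B} is annihilated by $4$ for every $(R,\alpha)$; see Remark \ref{four}. We do not compute the higher homotopy groups.

The method of reducing to free objects, where ghost maps are injective, is taken from \cite{DS}, \cite{DMP1}, \cite{DKNP} and \cite{Re}. The symbols are modelled on the Dennis--Stein presentation of relative $K_2$ in \cite{MS}, and $(1-xy)^{-1}x$ is the quasi-inverse from the theory of Jordan pairs \cite{Lo}. The dihedral ghost map below is a variant of the trace of a form; compare the formula in \cite{Do}. Theorem \ref{B} is a real analogue, in degree zero, of Hesselholt's description of $\mathrm{TR}$ by curves on $K$-theory \cite{He}. It is in the spirit of the comparison of $L$-theory with real topological cyclic homology announced by Harpaz, Nikolaus and Shah (see the introduction of \cite{DMP2}), which we do not use.

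\begin{remark}
Equivariant spectra are genuine, and all constructions on them are derived. We write $X^{gK}$ for the $K$-geometric fixed points. We use the dihedral bar construction as our model for $\THR$. It is equivalent to the B\"okstedt model used in \cite{Ho}; see \cite[\S1.3]{DMP2} and the references there.
\end{remark}

\section{The dihedral bar construction}

A \emph{Hermitian Mackey functor} $L=(R,\Lambda)$, in the sense of Dotto and Ogle \cite[\S1.1]{DO}, is a $G$-Mackey functor with restriction $\rho\colon\Lambda\to R$ and transfer $\tau\colon R\to\Lambda$, with the following extra structure. The group $R$ is a ring on which $G$ acts by an anti-involution. Its multiplicative monoid acts on the abelian group $\Lambda$, and
\[
\rho(a\cdot x)=a\rho(x)\bar a,\qquad a\cdot\tau(b)=\tau(ab\bar a),\qquad
(a+b)\cdot x=a\cdot x+b\cdot x+\tau(a\rho(x)\bar b).
\]
Thus $M=\Lambda/\tau(R)$ is a left $R$-module. We make it a right module by means of the anti-involution, so that $\bar a\cdot x\otimes y=x\otimes a\cdot y$ in $M\otimes_RM$. The \emph{flip} $x\otimes y\mapsto y\otimes x$ is an involution of this group.

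Orthogonal ring spectra with anti-involution form a model category in which the weak equivalences and fibrations are those of the underlying $G$-spectra \cite[Appendix A]{DMPR}. Let $\mathcal H$ be the homotopy category of those which are connective as $G$-spectra. For $E$ in $\mathcal H$, the pair $\upi_0E=(\pi_0E,\pi_0^GE)$ is a Hermitian Mackey functor, and $M=\pi_0E^{gG}$. The action is induced by the action of the norm $N_e^GE$ on $E$; see \cite{DMPR}.

We need two examples. For the Eilenberg--MacLane spectrum of $(R,\alpha)$ we have $\Lambda=R^\alpha$ and $a\cdot x=ax\bar a$. For the spherical monoid ring $\Sph[\Pi]$ of a discrete monoid with anti-involution we have $R=\Z[\Pi]$, $\Pi^G\subset\Lambda$ and $M=\Z[\Pi^G]$.

We call $\Sph[\Pi]$ \emph{free} if $\Pi$ is the free monoid on a $G$-set $Z$, with the anti-involution extending the action on $Z$. By adjunction, a morphism $\Sph[\Pi]\to E$ in $\mathcal H$ then amounts to an element of $\pi_0^GE$ for each fixed point of $Z$ and an element of $\pi_0E$ for each free orbit.

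\begin{definition}
A \emph{free presentation} of $E$ is a diagram $E_1\rightrightarrows E_0\to E$ in $\mathcal H$ such that $E_0$ and $E_1$ are free, the parallel maps have a common section, and the functors $\pi_0$ and $\pi_0^G$ take the diagram to coequalizers of sets.
\end{definition}

Every $E$ has a free presentation. First choose a free $E_0\to E$ that is surjective on $\pi_0$ and $\pi_0^G$. Then form $E_1$ from $E_0$ by adjoining a generator for each pair of elements of $\pi_0E_0$, or of $\pi_0^GE_0$, with the same image in $\upi_0E$.

Fix $r$, and write $D=D_r$ and $T=\THR(E)$. Let $\gamma$ be the standard generator of $C_r$, let $\omega$ generate $G$, and let $D$ act on $\Z/2r$ by $\gamma(i)=i+2$ and $\omega(i)=-i$. The subgroups of $D$ are
\[
C(k)=\langle\gamma^k\rangle,\qquad D(k,j)=\langle\gamma^k,\gamma^j\omega\rangle\qquad(k\mid r,\ j\in\Z/k),
\]
and we say that these have \emph{level} $k$. Conjugation by $\gamma$ takes $D(k,j)$ to $D(k,j+2)$. If $k$ is odd, the groups $D(k,j)$ form one conjugacy class and have trivial Weyl group. If $k$ is even, they form two classes, represented by $j=0$ and $j=1$, and the Weyl group has order two and is generated by $\gamma^{k/2}$.

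By \cite[\S1.2]{DMP2}, the $D$-spectrum $T$ is the realization of the subdivided dihedral bar construction. This is a simplicial $D$-spectrum whose $q$-simplices are the indexed smash power $E^{\wedge 2r(q+1)}$. The group $D$ permutes the factors as the vertices of a polygon, and the reflections also apply the anti-involution to each factor. For $q=0$ the index set is $\Z/2r$ as above. For $q=1$ it is $\Z/4r$. One face map multiplies each factor in odd position onto its neighbour in position $0$ modulo $4$, and the other face map multiplies it onto its other neighbour.

We use the diagonal equivalence for norms \cite[Appendix B]{HHR}. It identifies the $K$-geometric fixed points of such a smash power with a smash product over the $K$-orbits of indices. A free orbit contributes $E$, and an orbit with a reflection as stabilizer contributes $E^{gG}$. The next lemma is a form of \eqref{Hog} and of the cyclotomic structure. We record it in order to fix the identifications.

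\begin{lemma}\label{geometric}
There are natural isomorphisms
\[
\pi_0T^{gC(k)}\cong R/[R,R],\qquad \pi_0T^{gD(k,j)}\cong M\otimes_RM\quad(j=0,1).
\]
If $E=\Sph[\Pi]$, they take the class of a fixed vertex $p\in\Pi^{\Z/2r}$ to $p_0p_1\cdots p_{2k-1}$ and to $p_j\otimes(p_{j+1}\cdots p_{j+k-1})\cdot p_{j+k}$, respectively.
\end{lemma}

\begin{proof}
Each group is the coequalizer of the face maps from simplicial degree one to degree zero. The indices $j,\dots,j+k$ represent the $D(k,j)$-orbits in $\Z/2r$, and only the first and the last have nontrivial stabilizer. Hence the second group is the coequalizer of
\[
M\otimes R^{\otimes(2k-1)}\otimes M\rightrightarrows M\otimes R^{\otimes(k-1)}\otimes M .
\]
By the description of the face maps, this is $M\otimes_RR\otimes_R\dots\otimes_RM=M\otimes_RM$. For $C(k)$ we obtain in the same way the cyclic tensor product over $R$ of $2k$ copies of $R$, which is $R/[R,R]$.
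\end{proof}

\begin{lemma}\label{topcoeq}
For every $K\leq D$, the functor $\pi_0^K\THR(-)$ takes free presentations to coequalizers.
\end{lemma}

\begin{proof}
Since coequalizers commute, it suffices to prove this in each simplicial degree. Let $P(X)$ be the corresponding indexed smash power of a $G$-spectrum $X$. All its geometric fixed point spectra are finite smash products of copies of $X$ and $X^{gG}$. Geometric fixed points preserve homotopy colimits, and together they detect equivalences and connectivity. Hence $P$ commutes with geometric realization, and it preserves connective spectra and $1$-connected maps between them. In particular $\pi_0^KP(X)=\pi_0^KP(H\upi_0X)$ for connective $X$.

A reflexive pair of Mackey functors extends to a simplicial Mackey functor $L_\bullet$, and its coequalizer is $\upi_0|HL_\bullet|$. Applying $P$ to $|HL_\bullet|$ shows that $\pi_0^KP(H-)$ preserves this coequalizer.
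\end{proof}

\begin{definition}\label{TRR}
Let $S$ be a nonempty finite set of positive integers that is closed under taking divisors, and let $r$ be its least common multiple. The subgroups of $D=D_r$ whose level is not in $S$ form a family $\mathcal F$. We define the $G$-spectrum
\[
\TRR^S(E)=\big(\widetilde E\mathcal F\wedge\THR(E)\big)^{C_r}.
\]
\end{definition}

If $S=\langle r\rangle$, then $\mathcal F$ is empty and $\TRR^S(E)=\THR(E)^{C_r}$. We write $\Theta_S(E)=\pi_0^G\TRR^S(E)$. Since $T$ is connective, this is the quotient of $\pi_0^DT$ by the transfers from the subgroups in $\mathcal F$. By Lemma \ref{topcoeq}, the functor $\Theta_S$ takes free presentations to coequalizers.

Restriction to a subgroup $K\notin\mathcal F$, followed by the map to $\pi_0T^{gK}$, annihilates these transfers. Taking $K=C(m)$ and $K=D(m,l)$ gives natural homomorphisms
\[
\phi_m\colon\Theta_S(E)\to R/[R,R],\qquad\phi_{m,l}\colon\Theta_S(E)\to M\otimes_RM\qquad(m\in S,\ l=0,1).
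\]
We denote their product by $\phi$.

\section{The group of symbols}

Let $L=(R,\Lambda)$ be a Hermitian Mackey functor, let $S$ be as above, and fix $n\geq\max S$. Put
\[
A=R[t]/(t^{n+1}),\qquad\Lambda_A=\Lambda[t]/(t^{n+1}),\qquad M_A=M[t]/(t^{n+1}).
\]
We extend $\rho$, $\tau$ and the anti-involution coefficientwise, and we let $A$ act additively on $\Lambda_A$ by
\[
\Big(\sum_i a_it^i\Big)\cdot xt^k=\sum_i(a_i\cdot x)t^{2i+k}+\sum_{i<j}\tau\big(a_i\rho(x)\bar a_j\big)t^{i+j+k}.
\]
The identity $\rho(a\cdot x)=a\rho(x)\bar a$ still holds, and $M_A$ is an $A$-module with $at^i\cdot xt^k=(a\cdot x)t^{2i+k}$.

If $x$ or $y\in\Lambda_A$ is small, we define the quasi-inverse to be the finite sum
\[
x^y=\sum\big(\rho(w_0)\cdots\rho(w_{e-1})\big)\cdot w_e=x+\rho(x)\cdot y+\rho(x)\rho(y)\cdot x+\cdots
\]
over the alternating words $w_0\cdots w_e=xyx\cdots$, $e\geq0$. Then
\[
\rho(x^y)=(1-\rho(x)\rho(y))^{-1}\rho(x).
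\]
Moreover, $x^y\equiv x$ modulo $t^{2i+j}$ if $x\in t^i\Lambda_A$ and $y\in t^j\Lambda_A$.

\begin{definition}
The abelian group $\D_S(L)$ is generated by symbols $\{x,y\}$, where $x,y\in\Lambda_A$ and one of them is small, and by elements $h(u)$ with $u\in1+tA$. The relations are (R1), (R5), the relation (R6) with $S$ in place of $\langle r\rangle$, and (R2)--(R4) in the form
\[
\{x,y+z\}=\{x,y\}+\{x^y,z\},\qquad\{\bar a\cdot x,y\}=\{x,a\cdot y\},
\]
\[
\{\tau(a)-a\cdot y,\,y\}=h(1-a\rho(y)).
\]
The smallness conditions are those of Theorem \ref{A}.
\end{definition}

For a ring with anti-involution, $S=\langle r\rangle$ and $n=r$, this is the group in Theorem \ref{A}. Theorem \ref{main} will show that the choice of $n$ is immaterial.

\begin{lemma}\label{algcoeq}
The functor $\D_S$ preserves those reflexive coequalizers which are coequalizers of the underlying sets $R$ and $\Lambda$.
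\end{lemma}

\begin{proof}
The group $\D_S(L)$ is the cokernel of a natural map between the free abelian groups on the sets of relations and of generators. These two sets are built from $R$ and $\Lambda$ by finite products and colimits. All these constructions commute with reflexive coequalizers.
\end{proof}

\begin{lemma}\label{generators}
Let $\mathcal A\subset R$ generate the $G$-coinvariants of $R/[R,R]$. Let $\mathcal B$ and $\mathcal B'$ be sets of pairs $(x,y)\in\Lambda^2$ whose tensors $x\otimes y$ generate $M\otimes_RM$ and its coinvariants under the flip, respectively. Then $\D_S(L)$ is generated by the following elements, for $k\in S$:
\[
\begin{array}{ll}
h(1-at^k),& a\in\mathcal A;\\
\{x,yt^k\},& k\text{ odd},\ (x,y)\in\mathcal B;\\
\{x,yt^k\}\text{ and }\{xt,yt^{k-1}\},\quad& k\text{ even},\ (x,y)\in\mathcal B'.
\end{array}
\]
\end{lemma}

\begin{proof}
For $k\geq1$, let $U_k$ be the subgroup generated by the symbols $\{x,y\}$ with $x\in t^i\Lambda_A$, $y\in t^j\Lambda_A$ and $i+j\geq k$. By (R2) we have $\{x,0\}=0$, so $U_{2n+1}=0$.

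Suppose that $i+j=k$. By (R2), changing $y$ by an element of $t^{j+1}\Lambda_A$ changes $\{x,y\}$ by an element of $U_{k+1}$. By (R1) the corresponding statement holds for $x$. So modulo $U_{k+1}$ the symbol depends only on the coefficients $x_i$ and $y_j$. It is additive in each of them by (R1) and (R2), because $x^y\equiv x$ modulo $t^{i+1}$.

Let $F_k=U_k+h(1+t^kA)$. By (R5), the class of $h(1-at^k-\cdots)$ modulo $F_{k+1}$ depends only on $a\in R$. As a function of $a$ it is additive, and it factors through the $G$-coinvariants of $R/[R,R]$. If $k\notin S$, then (R6) now gives $F_k=F_{k+1}$.

Let $k\in S$, and work modulo $F_{k+1}+h(1+t^kA)$. The biadditive function $(x,y)\mapsto\{xt^i,yt^j\}$ on $\Lambda^2$ is balanced by (R3). It vanishes if $x$ is a transfer, by (R4) applied to $at^i$ and $yt^j$, and likewise if $y$ is a transfer. So it factors through $M\otimes_RM$. Finally, (R3) with $a=t$ gives the exact identity
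\begin{equation}\label{shift}
\{xt^{i+2},yt^j\}=\{xt^i,yt^{j+2}\}\qquad(i,j\geq0).
\end{equation}
Together with (R1), this reduces us to $i=0$ when $k$ is odd. When $k$ is even, it reduces us to $i\in\{0,1\}$, and it shows that both functions are invariant under the flip. The lemma follows by descending induction on $k$.
\end{proof}

We now construct the ghost maps. For a word $w_0\cdots w_e$ with $e\geq1$ and letters in $\Lambda$, we write
\[
|w_0\cdots w_e|=w_0\otimes\big(\rho(w_1)\cdots\rho(w_{e-1})\big)\cdot w_e\in M\otimes_RM .
\]
For letters in $\Lambda_A$ the same formula defines an element of $M_A\otimes_AM_A$. It is additive in each letter. Let $|x,y|_e$ be its value on the alternating word $xyx\cdots$ with $e+1$ letters. Let $\delta(i)$ be $1$ for even $i$ and $0$ for odd $i$.

\begin{prop}\label{ghost}
There are natural homomorphisms
\[
\gh_m\colon\D_S(L)\to R/[R,R],\qquad\gh_{m,l}\colon\D_S(L)\to M\otimes_RM\qquad(m\in S,\ l=0,1)
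\]
with the following values. Let $x,y\in\Lambda$, $a\in R$ and $k=i+j\geq1$. The maps vanish on $\{xt^i,yt^j\}$ and $h(1-at^k)$ unless $k$ divides $m$. If $m=ek$, then
\begin{align*}
\gh_m\{xt^i,yt^j\}&=k(\rho(x)\rho(y))^e,&\gh_mh(1-at^k)&=k(a^e+\bar a^e),\\
\gh_{m,l}\{xt^i,yt^j\}&=\delta(l-i)|x,y|_e+\delta(l-j)|y,x|_e,&\gh_{m,l}h(1-at^k)&=0.
\end{align*}
\end{prop}

\begin{proof}
Let $\partial=t\,d/dt$. Then $\ell(u)=-\partial(u)u^{-1}$ defines a homomorphism $1+tA\to A/[A,A]$. If $a$ or $b$ is small, then
\[
\ell(1-ab)=\sum_{e\geq0}\big(\partial(a)b(ab)^e+\partial(b)a(ba)^e\big)=\ell(1-ba).
\]
We send $h(u)$ to $\ell(u)+\ell(\bar u)$ and $\{x,y\}$ to $\ell(1-\rho(x)\rho(y))$. The displayed identity shows that this respects (R1), (R3) and (R5). For (R2) and (R4) we use in addition the factorizations
\begin{align}
1-\xi(\eta+\zeta)&=(1-\xi\eta)\big(1-(1-\xi\eta)^{-1}\xi\zeta\big),\notag\\
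1-(a+\bar a-a\eta\bar a)\eta&=(1-a\eta)(1-\bar a\eta).\label{factor}
\end{align}
We let $\gh_m$ be the coefficient of $t^m$.

Next we send $h(u)$ to zero and $\{x,y\}$ to the finite sum
\[
\lambda(x,y)=\sum_{e\geq1}\big(|x,y|_e+|y,x|_e\big)\in M_A\otimes_AM_A
\]
over all alternating words with at least two letters. This clearly respects (R1) and (R5). It respects (R3) word by word: on both sides the effect is to insert $a$ into each pair $xy$ and $\bar a$ into each pair $yx$.

For (R2), note that $\lambda(x,y+z)$ is the sum over all words with at least two letters in which $x$ alternates with letters from $\{y,z\}$. The words without $z$ contribute $\lambda(x,y)$. Now expand each letter $x^y$ in $\lambda(x^y,z)$. As a last letter it yields all alternating words in $x$ and $y$ that begin with $x$. As a first letter it yields all those that end with $x$, because the tensor product is balanced. As an interior letter it yields all those that begin and end with $x$, by the formula for $\rho(x^y)$. Cutting a word at its letters $z$, we see that $\lambda(x^y,z)$ contains each of the remaining words exactly once.

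For (R4), put $x=\tau(a)-a\cdot y$, $\eta=\rho(y)$ and $\xi=\rho(x)=a+\bar a-a\eta\bar a$. In $M_A$ we have $x=-a\cdot y$. Sorting the words by their first and last letters gives $\lambda(x,y)=y\otimes c\cdot y$, where
\[
c=(\xi-\bar a)(1-\eta\xi)^{-1}-(1-\bar a\eta)(1-\xi\eta)^{-1}a .
\]
We have $\xi-\bar a=a(1-\eta\bar a)$ and $1-\eta\xi=(1-\eta a)(1-\eta\bar a)$. Together with \eqref{factor}, these give
\[
c=a(1-\eta a)^{-1}-(1-a\eta)^{-1}a=0 .
\]

We define $\gh_{m,l}$ by composing with the map $M_A\otimes_AM_A\to M\otimes_RM$ that sends $xt^i\otimes yt^j$ to $\delta(l-i)\,x\otimes y$ if $i+j=m$, and to zero otherwise. This map is well defined because $t\in A$ acts on $M_A$ as multiplication by $t^2$.

An alternating word with $e+1$ letters $xt^i$, $yt^j$ has total degree $ek$. The stated values of both maps now follow from the definitions. They show that (R6) is respected too, since no $k\notin S$ divides an element of $S$.
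\end{proof}

We denote the product of all these maps by $\gh$.

\section{The components of the dihedral fixed points}

We first treat $E=\Sph[\Pi]$. In this case $T=\Sigma^\infty X_+$, where $X$ is the realization of a simplicial $D$-set with vertex set $\Pi^{\Z/2r}$. A point $p\in X^K$ determines a class $\tr_K^D(p)\in\pi_0^DT$. By the tom Dieck splitting \cite[Chapter V]{LMS}, these classes form a basis when $K$ runs through the conjugacy classes of subgroups and $p$ runs through the orbits of the Weyl group on $\pi_0(X^K)$. For $K'\leq D$, the image of $\tr_K^D(p)$ in $\pi_0T^{gK'}=\Z[\pi_0X^{K'}]$ is
\begin{equation}\label{marks}
\sum_{gK\in(D/K)^{K'}}[gp].
\end{equation}

It follows that the basis elements whose level lies in $S$ form a basis of $\Theta_S(E)$. It also follows that $\phi$ is injective. Indeed, given a nonzero element, choose $K$ of maximal order among the subgroups that occur in it. Its image in $\Z[\pi_0X^K]$ is then a nontrivial combination of positive sums over distinct Weyl orbits.

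Let $k\in S$, $a\in\Pi$ and $x,y\in\Pi^G$. Let $p_k(a)$ be the vertex with entry $a$ in the positions $0$ modulo $2k$ and entry $1$ elsewhere. For $s\in\Z/2k$, let $p_{k,s}(x,y)$ be the vertex with entry $x$ in the positions $s$ modulo $2k$, entry $y$ in the positions $s+k$ modulo $2k$, and entry $1$ elsewhere. These vertices are fixed by $C(k)$ and $D(k,s)$, respectively. We put
\[
[a]_k=\tr_{C(k)}^D\,p_k(a),\qquad[x,y]_{k,i}=\tr_{D(k,i)}^D\,p_{k,i}(x,y).
\]

\begin{prop}\label{monoid}
For $E=\Sph[\Pi]$ there is a unique isomorphism $\theta\colon\D_S(\upi_0E)\to\Theta_S(E)$ such that $\phi\theta=\gh$. It is natural for all morphisms in $\mathcal H$ between spherical monoid rings, and
\begin{equation}\label{theta}
\theta h(1-at^k)=[a]_k,\qquad\theta\{xt^i,yt^{k-i}\}=[x,y]_{k,i}.
\end{equation}
In particular, $\gh$ is injective on $\D_S(\upi_0E)$.
\end{prop}

\begin{proof}
We compute $\phi$ by \eqref{marks} and Lemma \ref{geometric}. Only the components with $m=ek$ can be nonzero.

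Of the $2k$ translates of $p_k(a)$, those under rotations have class $a^e$ in $\pi_0T^{gC(m)}$, and the others have class $\bar a^e$. No reflection fixes a coset of $C(k)$. Hence $\phi[a]_k=\gh h(1-at^k)$.

The $k$ cosets of $D(k,i)$ correspond to the residues $s\in\Z/2k$ with $s\equiv i$ modulo $2$. The coset corresponding to $s$ has stabilizer $D(k,s)$ and yields the vertex $p_{k,s}(x,y)$. Each coset contributes $(xy)^e$ to $\phi_m$. The coset is fixed by $D(m,l)$ exactly when $s=l$ or $s=l+k$. Reading the entries from position $l$ to position $l+m$ gives $|x,y|_e$ in the first case and $|y,x|_e$ in the second. The first case occurs if and only if $l\equiv i$ modulo $2$, and the second if and only if $l\equiv k-i$. Hence $\phi[x,y]_{k,i}=\gh\{xt^i,yt^{k-i}\}$.

By Lemma \ref{geometric}, the sets $\pi_0X^{C(k)}$ and $\pi_0X^{D(k,j)}$ are bases of $R/[R,R]$ and $M\otimes_RM$. The same lemma shows that each component contains a vertex $p_k(a)$ or $p_{k,j}(x,y)$, respectively, with class $a$ or $x\otimes y$. On the first basis, $\gamma$ acts trivially and $\omega$ acts by $a\mapsto\bar a$. On the second, for even $k$, the Weyl group acts by the flip, since $\gamma^{k/2}p_{k,j}(x,y)=p_{k,j}(y,x)$.

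In Lemma \ref{generators}, let $\mathcal A\subset\Pi$ represent the $G$-orbits on the first basis. Let $\mathcal B\subset(\Pi^G)^2$ represent the second basis, and let $\mathcal B'$ represent its orbits under the flip. By the computation above, $\gh$ takes the resulting generators of $\D_S(\upi_0E)$ into the image of the injective map $\phi$. So $\theta=\phi^{-1}\gh$ is defined, and it satisfies \eqref{theta}. It takes this generating family bijectively to the tom Dieck basis, and hence it is an isomorphism. It is natural because $\gh$ and $\phi$ are natural and $\phi$ is injective.
\end{proof}

For general $E$, and for $a\in\pi_0E$ and $x,y\in\pi_0^GE$, we define $[a]_k$ and $[x,y]_{k,i}$ by naturality. That is, they are the images of the corresponding classes for the free objects on one free orbit and on two fixed points.

\begin{theorem}\label{main}
For every connective ring spectrum with anti-involution $E$, there is a natural isomorphism
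\[
\theta\colon\D_S(\upi_0E)\xrightarrow{\ \cong\ }\pi_0^G\TRR^S(E)
\]
satisfying \eqref{theta}. It identifies $\pi_0\big(\TRR^S(E)^{gG}\big)$ with the quotient of $\D_S(\upi_0E)$ by the image of $h$.
\end{theorem}

\begin{proof}
Choose a free presentation $E_1\rightrightarrows E_0\to E$. By Lemmas \ref{topcoeq} and \ref{algcoeq}, both functors take it to a coequalizer. So Proposition \ref{monoid} induces an isomorphism $\theta$ for $E$.

Let $f\colon E\to E'$ be a morphism, and choose a free presentation of $E'$. Since $E_0$ is free, the composite $E_0\to E'$ lifts to $E_0'$. As $\D_S(\upi_0E_0)\to\D_S(\upi_0E)$ is surjective, it follows that $\theta$ commutes with $f$. The case $f=\id$ shows that $\theta$ is independent of the presentation. The formulas \eqref{theta} hold by naturality.

The $G$-spectrum $\TRR^S(E)$ is connective. Therefore $\pi_0$ of its geometric fixed points is the cokernel of the transfer $\pi_0^{C_r}T\to\Theta_S(E)$. The classes $[a]_k$ lie in the image of this transfer. For $E_0$ they generate the image, by the tom Dieck splitting for $C_r$. They generate it for $E$ as well, because $\pi_0^{C_r}\THR(E_0)\to\pi_0^{C_r}T$ is surjective by Lemma \ref{topcoeq}. On the other hand, the elements $1-at^k$ generate the group $1+tA$. So the image of the transfer corresponds to the image of $h$.
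\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{main} to the Eilenberg--MacLane spectrum of $(R,\alpha)$, with $S=\langle r\rangle$ and $n=r$.
\end{proof}

For a ring with anti-involution we write $\D_S(R)$ for the group of symbols. In this case (R4), with $y=1$ and $a=1-u$, reads $h(u)=\{1-u\bar u,1\}$. So the symbols alone generate $\D_S(R)$. By the proof of Lemma \ref{generators}, so do the symbols with monomial entries.

\begin{remark}\label{product}
Let $R$ be commutative and $\alpha=\id$. The double coset formula shows that the restriction map $\pi_0\THR(R,\id)^{D_r}\to\mathbb W_{\langle r\rangle}(R)$ takes $[x,y]_{k,i}$ to $V_k[xy]$, the Verschiebung of a Teichm\"uller representative.

The product is determined as follows. Let $k,k'$ divide $r$, and let $d$ and $m$ be their greatest common divisor and least common multiple. We may assume that $k'/d$ is odd. Put $c=(xy)^{m/k-1}(x'y')^{m/k'-1}$, $\epsilon=\delta(i-i')$ and $\epsilon'=\delta(i+k'-i')$. Then
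\[
[x,y]_{k,i}\,[x',y']_{k',i'}=\epsilon\,[xx',cyy']_{m,i}+\epsilon'\,[xy',cyx']_{m,i}+\frac{d-\epsilon-\epsilon'}{2}\,[cxyx'y']_m .
\]
To see this, it suffices by naturality to compute the external product for two spherical monoid rings. This amounts to decomposing $D/D(k,i)\times D/D(k',i')$ into orbits. Label its points by pairs $(s,s')$ as in the proof of Proposition \ref{monoid}. The $d$ orbits of $C_r$ are distinguished by $s'-s\in\Z/2d$, and reflections change the sign of this residue. The residues $0$ and $d$ occur $\epsilon$ and $\epsilon'$ times. They are represented by $(i,i)$ and $(i,i+k')$, with stabilizer $D(m,i)$. The other residues pair up to give orbits with stabilizer $C(m)$. Lemma \ref{geometric} identifies the components of the corresponding vertices, and the formula follows.
\end{remark}

\begin{example}
Let $R$ be a commutative $\mathbb F_2$-algebra in which every element is a square, and let $\alpha=\id$. Then $\{xt^i,yt^j\}=\{t^i,xyt^j\}$ by (R3), and (R4) gives
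\[
\{c^2t^{2m-1},t\}=h(1-ct^m)=\{c^2t^{2m},1\}.
\]
Using the filtration $U_k$, we can therefore write every element of $\D_{\langle r\rangle}(R)$ as $\sum_{k\mid r}\{1,a_kt^k\}$. This sum restricts to the Witt vector with coordinates $a_k$. Hence
\[
\pi_0\THR(R,\id)^{D_r}\cong\mathbb W_{\langle r\rangle}(R).
\]
For perfect fields and $r$ a power of $2$, this was proved in \cite{DMP2}.
\end{example}

\begin{example}\label{integers}
Consider $(\Z,\id)$. For $k\in S$ put $v_k=\{1,t^k\}$, and for even $k\in S$ put $v_k'=\{t,t^{k-1}\}$. We claim that
\[
\D_S(\Z)=\bigoplus_{k\in S}\Z\cdot v_k\ \oplus\bigoplus_{k\in S,\ k\text{ even}}\Z/2\cdot(v_k-v_k').
\]

The filtration $U_k$ shows that every symbol is an integral combination of the symbols $\{t^i,t^j\}$. By \eqref{shift}, the $v_k$ and $v_k'$ therefore generate. The even polynomials in $t$ are closed under sums and quasi-inverses, and so are the odd ones. So the same argument applies within each of these two classes. It shows that a symbol with two even entries is a combination of the $v_k$, and that a symbol with two odd entries is a combination of the $v_k'$. For even $k\in S$, the element
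\[
h(1-t^k)=\{2t^k-t^{2k},1\}=\{2t^{k-1}-t^{2k-1},t\}
\]
is of both kinds. The elements $v_k$ have linearly independent images under $(\gh_m)_{m\in S}$. The image of $v_k'$ equals that of $v_k$, and the image of $h(1-t^k)$ is twice that of $v_k$. Hence $2v_k=h(1-t^k)=2v_k'$.

It remains to show that the elements $v_k-v_k'$ are linearly independent over $\Z/2$. For the sphere spectrum we have $M\otimes_RM=\Z$. Let $x,y\in\pi_0^G\Sph$ have classes $\mu,\nu\in M=\Z$. Then $\mu\equiv\rho(x)$ and $\nu\equiv\rho(y)$ modulo $2$. Let $m\in S$ be even, and suppose that $m=e(i+j)$. If $e$ is even, then $|x,y|_e$ and $|y,x|_e$ are $\mu^2$ and $\nu^2$ times monomials in $\rho(x)$ and $\rho(y)$. If $e$ is odd, then $i\equiv j$ modulo $2$, and $\gh_{m,0}\{xt^i,yt^j\}$ is either zero or $2\mu\nu$ times such a monomial. In all cases, $\gh_{m,0}\{xt^i,yt^j\}$ modulo $4$ depends only on $\rho(x)$ and $\rho(y)$.

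Now choose a free presentation $E_1\rightrightarrows\Sph\to H\Z$. By Lemmas \ref{algcoeq} and \ref{generators}, the map $\gh_{m,0}$ descends to a homomorphism $\D_S(\Z)\to\Z/4$. It takes $v_k-v_k'$ to $2$ if $k$ divides $m$, and to $0$ otherwise. Letting $m$ run through the even elements of $S$ proves the claim.
\end{example}

\section{Hermitian forms over truncated polynomial algebras}

We first extend the symbols to matrices. Dotto and Ogle \cite[\S1.1]{DO} define a Hermitian Mackey functor $\Mat_m(L)$ with underlying ring $\Mat_m(R)$. Its group of fixed elements consists of the upper triangular arrays with entries in $\Lambda$ on the diagonal and in $R$ above it. The cokernel of its transfer is the module of columns $M^m$. If $L$ comes from a ring with anti-involution, then $\Mat_m(L)$ comes from $\Mat_m(R)$ with the conjugate transpose $a\mapsto a^*$.

\begin{lemma}\label{Morita}
Let $L=\upi_0E$ with $E$ in $\mathcal H$. The inclusion $\iota$ of the upper left corner induces an isomorphism $\D_S(L)\to\D_S(\Mat_m(L))$.
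\end{lemma}

\begin{proof}
The map sends $\{x,y\}$ to $\{\iota x,\iota y\}$ and $h(1-a)$ to $h(1-\iota a)$, and this respects the relations. By ordinary Morita invariance, $\iota$ induces isomorphisms on $R/[R,R]$ and on $M\otimes_RM$. So the map is surjective by Lemma \ref{generators}. It commutes with the ghost maps, so it is injective for free $E$ by Proposition \ref{monoid}. The general case follows from Lemma \ref{algcoeq} by choosing a free presentation.
\end{proof}

From now on $(R,\alpha)$ is a ring with anti-involution, $n$ is even, $S=\{1,\dots,n\}$ and $A=R[t]/(t^{n+1})$. In this case (R6) follows from the other relations. Indeed, suppose that $i+j>n$. If $i$ or $j$ is even, then \eqref{shift} moves all powers of $t$ to one entry, which becomes zero. If both are odd, then $i+j\geq n+2$, and the symbol equals $\{xt,yt^{i+j-1}\}=0$.

Lemma \ref{Morita} defines elements $\{X,Y\}$ and $h(U)$ of $\D_S(R)$ for matrices over $A$, and these satisfy (R1)--(R5). The symbols are unchanged when $X$ and $Y$ are padded with zeros. Hence (R3) also holds for rectangular $a$. For small $Y$ and $Y'$, the relations (R2) and (R3) then give
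\begin{equation}\label{block}
\{X\oplus X',Y\oplus Y'\}=\{X\oplus X',Y\oplus0\}+\{X^Y\oplus X',0\oplus Y'\}=\{X,Y\}+\{X',Y'\}.
\end{equation}

We recall the group $V(A)$; compare \cite{Ka}. It is generated by the isomorphism classes $[g,g']$ of pairs of nonsingular hermitian forms on a finitely generated projective module. The relations are additivity under orthogonal sum and $[g,g']+[g',g'']=[g,g'']$. In particular $[g,g]=0$. Any module that carries a form becomes free after adding a copy of itself and a suitable hyperbolic module. So $V(A)$ is generated by pairs of invertible hermitian matrices.

For such a matrix $g$ and an invertible matrix $U$, put $\chi_g(U)=[g,UgU^*]$. This is a homomorphism in $U$, since $[g,U'gU'^*]=[UgU^*,UU'g(UU')^*]$. It does not depend on $g$, since
\[
\chi_g(U)=\chi_{g\oplus g'}(U\oplus1)=\chi_{g\oplus g'}(1\oplus U)=\chi_{g'}(U).
\]
We obtain a homomorphism $\chi\colon K_1(A)\to V(A)$. In particular, $[g,g']$ is unchanged when one of its entries is transformed by a product of elementary matrices.

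For hermitian matrices $X$ and $Y$ of the same size, one of which is small, we put
\[
B(X,Y)=\begin{pmatrix}-X&1\\1&-Y\end{pmatrix},\qquad\langle X,Y\rangle=[B(0,0),B(X,Y)]\in V(A).
\]

\begin{lemma}\label{Schur}
We have $\langle X,Y\rangle=\langle Y,X\rangle$ and $\langle X,0\rangle=0$. If $X=a^*g^{-1}a$, where $g$ is an invertible hermitian matrix and $a$ is a rectangular matrix, then
\[
\langle X,Y\rangle=[g,\ g-aYa^*].
\]
\end{lemma}

\begin{proof}
Symmetry follows by interchanging the two blocks. The matrix
\[
U=\begin{pmatrix}1&0&1&0\\0&1&0&0\\0&-X&1&0\\0&-1&0&1\end{pmatrix}
\]
is a product of elementary matrices, and it transforms $B(X,0)\oplus B(-X,0)$ into $B(0,0)\oplus B(-X,0)$. Hence $\langle X,0\rangle=0$. Finally, consider
\[
Q(Y)=\begin{pmatrix}g&a&0\\a^*&0&1\\0&1&-Y\end{pmatrix}.
\]
Elementary transformations with the block $g$ as pivot turn it into $g\oplus B(X,Y)$. With the block $B(0,Y)$ as pivot, they turn it into $(g-aYa^*)\oplus B(0,Y)$. Therefore
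\[
\langle X,Y\rangle-\langle X,0\rangle=[Q(0),Q(Y)]=[g,\ g-aYa^*]+\langle0,Y\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{main} we may work with $\D_S(R)$. We define $\Psi\colon\D_S(R)\to V(A)$ by $\Psi\{x,y\}=\langle x,y\rangle$ and $\Psi h(u)=\chi(u)$, and we check the relations.

The relation (R1) is part of Lemma \ref{Schur}. Put $g=B(0,x)$ and $c=\binom10$. Then $c^*g^{-1}c=x$ and $c^*(g-cyc^*)^{-1}c=x^y$. By Lemma \ref{Schur}, both sides of (R3) map to $[g,\,g-cay\bar ac^*]$, and (R2) becomes the valid identity
\[
[g,\ g-c(y+z)c^*]=[g,\ g-cyc^*]+[g-cyc^*,\ g-c(y+z)c^*].
\]
For (R4), the elementary matrix $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ transforms $B(a+\bar a-ay\bar a,y)$ into $UB(0,y)U^*$, where $U=(1-ay)\oplus1$. So the left side maps to $\langle0,y\rangle+\chi(U)=\chi(1-ay)$. For (R5), note that $1-ab$ and $1-ba$ have the same class in $K_1(A)$, and that $u\oplus\bar u^{-1}$ is an isometry of $B(0,0)$. Thus $\Psi$ is well defined. Its image lies in the kernel of $V(A)\to V(R)$, because $\langle x,0\rangle=0$.

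The same verification defines a map $\D_S(\Mat_m(R))\to V(A)$, and this restricts to $\Psi$ along $\iota$. So $\Psi\{X,Y\}=\langle X,Y\rangle$ holds for matrices as well.

We now construct the inverse. A subscript $0$ will denote the constant term. For an invertible hermitian matrix $g$, put
\[
\sigma(g)=\{g_0^{-1},\,g_0-g\}\in\D_S(R).
\]
By \eqref{block}, $\sigma$ is additive under orthogonal sum. If $g_0=g_0'$, then (R2) gives
\begin{equation}\label{difference}
\sigma(g')-\sigma(g)=\{g^{-1},\,g-g'\}.
\end{equation}
If $U$ is an invertible constant matrix, then $\sigma(UgU^*)=\sigma(g)$ by (R3). If $U_0=1$, write $U=1-ag^{-1}$. Then $g-UgU^*=a+a^*-ag^{-1}a^*$, so \eqref{difference} and (R4) give $\sigma(UgU^*)=\sigma(g)+h(U)$. Combining the two cases, we find for every invertible $U$ that
\begin{equation}\label{basechange}
\sigma(UgU^*)=\sigma(g)+h(UU_0^{-1}).
\end{equation}

Hence, for two forms on a free module, $\Xi[g,g']=\sigma(g')-\sigma(g)$ is independent of the basis. For two forms on a projective module $P$, we first add a pair $(g'',g'')$ on a module $P''$ such that $P\oplus P''$ is free. The result does not depend on this choice. Indeed, given a second choice $g'''$, additivity shows that both values agree with
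\[
\Xi[g\oplus g''\oplus g\oplus g''',\ g'\oplus g''\oplus g\oplus g'''].
\]
The relations of $V(A)$ are clearly respected, so we obtain $\Xi\colon V(A)\to\D_S(R)$.

Let $y$ be small, and let $g=B(0,x)$ and $c$ be as above. By \eqref{difference} and (R3),
\[
\Xi\Psi\{x,y\}=\Xi[g,\,g-cyc^*]=\{g^{-1},cyc^*\}=\{x,y\}.
\]
Moreover $\Xi\Psi h(u)=h(u)$ by \eqref{basechange}. Conversely, Lemma \ref{Schur} gives $\Psi\sigma(g)=[g_0,g]$ for every $g$, so that
\[
\Psi\Xi[g,g']=[g_0',g']-[g_0,g]=[g,g']-[g_0,g_0'].
\]
Thus $\Psi$ is an isomorphism onto the kernel of $V(A)\to V(R)$.

Let $GW(A)$ be the Grothendieck group of nonsingular hermitian forms, and send $[g,g']$ to $[g']-[g]\in GW(A)$. The sequence
\[
K_1(A)\xrightarrow{\ \chi\ }V(A)\longrightarrow GW(A)\longrightarrow K_0(A)
\]
is exact. This holds because forms with the same class in $GW(A)$ are stably isometric, and modules with the same class in $K_0(A)$ are stably isomorphic. Since $A\to R$ splits, the sequence stays exact when we pass to the kernels of reduction modulo $t$. For $K_0$ this kernel is zero, because $t$ is nilpotent. For $K_1$ it is generated by $1+tA$, by Gaussian elimination. Hence the kernel for $GW$ is the quotient of $\D_S(R)$ by the image of $h$. It equals the kernel for $W$, since $W$ is the cokernel of the hyperbolic map $K_0\to GW$. This proves the second isomorphism, and the formula for it follows because $B(0,0)$ is hyperbolic.

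Finally, for $r\leq n$ we may define $\D_{\langle r\rangle}(R)$ using the same algebra $A$. It is then the quotient of $\D_S(R)$ by the elements in (R6).
\end{proof}

\begin{remark}\label{four}
In Example \ref{integers}, the element $v_1$ is the unit, and $h(1-t)$ is the image of the class $[D/C_r]$ in the Burnside ring. The difference $h(1-t)-2v_1$ is annihilated by every $\gh_m$, so it has order at most two. Thus $4=2[D/C_r]$ in $\pi_0^D\THR(\Z,\id)$. For every $(R,\alpha)$, the action of the Burnside ring on $\pi_0^D\THR(R,\alpha)$ factors through this ring. So multiplication by $4$ lands in the image of the transfer from $C_r$. By Theorem \ref{B}, for even $n$ the kernel of
\[
W\big(R[t]/(t^{n+1})\big)\to W(R)
\]
is annihilated by $4$. This exponent is attained for $R=\Z$, since the homomorphism $\gh_{2,0}\colon\D_S(\Z)\to\Z/4$ vanishes on the image of $h$ and takes $v_1$ to $1$.
\end{remark}

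\end{document}
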